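\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sch}{\mathbb S}
\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
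\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}

\title[Equations of multisecant loci]{Determinantal equations for the multisecant loci of arbitrary projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_{k,d}(X)$ be the union of the $k$-planes whose intersection with a projective scheme $X\subseteq\PP^r$ contains a hypersurface of degree at least $d$. Han and Kwak found determinantal equations of $S_{k,d}(X)\cup X$ when $X$ is defined by forms of the same degree $d$ whose trivial syzygies are generated by linear ones. We remove both assumptions. For every $X$, $k$ and $d$, this locus is cut out by the maximal minors of a matrix built from the $N$-th derivatives of equations of $X$, with an explicit $N$. For schemes defined by $d$-forms one can take $N=(d-1)(r-k+1)+1$, and this is optimal for all $r$, $k$ and $d$. For $k=1$ we also bound the degree of the equations needed, and the bound is attained when $d=r$. Finally, we give determinantal equations of $S_{k,d}(X)$ itself.
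\end{abstract}
\maketitle

\section{Introduction}

Let $X\subsetneq\PP^r$ be a closed subscheme over $\CC$, where $r\ge2$. For $1\le k\le r$ and $d\ge2$, write $\Sigma_{k,d}(X)$ for the set of $k$-planes $L$ such that the scheme $L\cap X$ contains a hypersurface of $L$ of degree at least $d$, and put
\[
S_{k,d}(X)=\bigcup_{L\in\Sigma_{k,d}(X)}L .
\]
Thus $S_d(X):=S_{1,d}(X)$ is swept out by the $d$-secant lines. A point $p\notin X$ lies on it exactly when the projection of $X$ from $p$ has a fiber of length at least $d$.

These loci are well understood under Vermeire's condition $\mathbf K_d$, which asks that $X$ be defined by $d$-forms whose trivial (Koszul) syzygies are generated by linear syzygies. It follows from the property $\mathbf N_{d,2}$. In 2001, Vermeire \cite{Ver} showed that the map given by such forms has linear fibers; see also \cite{AHK}. In 2026, Han and Kwak \cite[Theorem A]{HK} deduced that $S_{k,d}(X)\cup X$ is then the zero set of the $(r+1-k)$-minors of a matrix $M$ made from the linear syzygies.

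Their theorem has two restrictions. First, linear syzygies are needed. For a smooth intersection of three quadrics in $\PP^4$ the matrix $M$ is empty, although $S_2(X)$ is a hypersurface. Second, the secant order must equal the degree of the equations, so only the lines of the highest possible finite secant order are seen. This suggests the following.

\begin{problem}
Find explicit determinantal equations of $S_{k,d}(X)$ for arbitrary $X$, $k$ and $d$, and determine how large they have to be.
\end{problem}

We fix the following notation for the whole paper. The scheme $X$ is defined by nonzero forms $F_0,\dots,F_s$ of degree $m\ge d$, and $I=(F_0,\dots,F_s)$. This ideal need not be saturated, so such forms exist for every $X$ and $d$. Let $\tau$, with $1\le\tau\le m$, be such that the trivial syzygies of the $F_j$ are generated by syzygies whose entries have degree at most $\tau$. \emph{This is not a restriction, since $\tau=m$ always works.} Put
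\[
e=m-d,\qquad a=e+\tau,\qquad \rho=m+\tau-1=a+d-1 .
\]
The condition $\mathbf K_d$ is the case $a=1$.

Let $\PP^r$ be the space of lines in $V=\CC^{r+1}$, and let $N\ge1$. The Schur module $\Sch_{N^k}V^*$ is the space of forms of degree $N$ on the Grassmannian $\Gr(k,V)$. There is a unique bilinear product
\[
*:\Sym^NV^*\times\Sch_{N^{k-1}}V^*\to\Sch_{N^k}V^*,\qquad
l_1^N*(l_2\wedge\dots\wedge l_k)^N=(l_1\wedge\dots\wedge l_k)^N .
\]
For $0\ne p\in V$, let $\partial_p$ be the derivative in the direction $p$, and define
\[
\mu_p:I_{N+d-1}\otimes\Sch_{N^{k-1}}(p^\perp)\to\Sch_{N^k}V^*,\qquad
F\otimes\omega\mapsto(\partial_p^{d-1}F)*\omega .
\]
Let $F$ run through a basis of $I_{N+d-1}$. Let $\omega$ run through the products of $N$ contractions $\iota_p(x_{i_1}\wedge\dots\wedge x_{i_k})$, which span $\Sch_{N^{k-1}}(p^\perp)$; for $k=1$ just take $\omega=1$. The vectors $\mu_p(F\otimes\omega)$ are then the rows of a matrix $M^N_{k,d}$ of forms in $p$. Up to scaling its columns, $M^N_{1,d}$ is simply the matrix of the $N$-th partial derivatives of a basis of $I_{N+d-1}$. By a \emph{maximal minor} we mean a minor that uses all the columns.

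\begin{mainthm}[Equations of $S_{k,d}(X)\cup X$]\label{A}
Let $X\subsetneq\PP^r$ be any closed subscheme, and let
\[
N\ \ge\ N_0:=(a-1)(r-k)+\tau\binom{e+k}{k}+\binom{e+k}{k+1}.
\]
Then the maximal minors of $M^N_{k,d}$ define $S_{k,d}(X)\cup X$ set-theoretically. In particular, if $X$ is defined by $d$-forms, then every
\[
N\ge(d-1)(r-k+1)+1
\]
works, whatever the syzygies are.
\end{mainthm}

Under $\mathbf K_d$ we have $N_0=1$, and the case $N=1$ is the theorem of Han and Kwak (Remark \ref{rem:HK}). For any $X$, the rank of $M^{N_0}_{1,d}$ at a general point decides whether $S_d(X)=\PP^r$.

\begin{mainthm}[Sharpness]\label{B}
Suppose $a\ge2$. Theorem \ref{A} becomes false for $N=N_0-1$ in each of the following cases:
\begin{enumerate}
\item $m=d$, with $r,k,d,\tau$ arbitrary, where $N_0=(\tau-1)(r-k+1)+1$;
\item $k=\tau=1$ and $m>d\ge r$, where $N_0=e(r-1)+\binom{e+2}{2}$.
\end{enumerate}
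Moreover, for all $r,k,e,\tau$ and all $d\ge a$, it is false for $N=(a-1)(r-k+1)$. Hence the coefficient of $r$ in $N_0$ is optimal for every $k$, $e$ and $\tau$.
\end{mainthm}

We do not determine the least admissible $N$ outside cases (1) and (2).

For fixed $k$ and $a\ge2$, the number of columns of $M^{N_0}_{k,d}$ grows exponentially with $r$. The next theorem shows that exponential growth is forced by the loci themselves. Here $\stir{n}{a}$ is the Stirling number of the second kind.

\begin{mainthm}[Degree of the equations]\label{C}
For any $X$, the set $S_d(X)\cup X$ is cut out by forms of degree
\[
\delta=\rho\,(r+a)\stir{r+a-1}{a}-(r+1)\stir{r+a}{a}.
\]
This is optimal when $\tau=1$ and $d=r$, for every $m\ge r$. Indeed, if $X$ is defined by the $m$-minors of a general $m\times(m+1)$ matrix of linear forms, then $S_r(X)\cup X$ is a hypersurface of degree $\delta$.
\end{mainthm}

Already for $m=r+1$, this hypersurface has degree $(r+1)(r2^r-r-1)$.

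Theorem \ref{A}, like the theorem in \cite{HK}, does not tell which points of $X$ lie on $S_{k,d}(X)$. A larger matrix does.

\begin{mainthm}[Equations of $S_{k,d}(X)$]\label{D}
Let $\nu=\rho(a+1)$ and $N\ge(\nu-1)(r-k+1)+1$. For any $X$, the set $S_{k,d}(X)$ is defined by the maximal minors of the matrix of linear forms \eqref{eq:linear}, which has at most $\dim\Sch_{N^{k+1}}V^*$ columns.
\end{mainthm}

The case $k=1$ of Theorem \ref{A} has two earlier relatives. In 2002, Alzati and Russo \cite{AR} gave a criterion, in terms of the forms of degree $t$ through $X$, for an isomorphic projection to remain $t$-normal. In 2010, Eisenbud and Harris \cite{EH} showed that high powers of the ideal of the center of a projection detect the largest regularity of a fiber. For $k=1$ and an unspecified $N\gg0$, Theorem \ref{A} is a reformulation of their result for projections from a point. We obtain an effective version.

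\begin{maincor}\label{E}
Let $k=1$ and $N\ge N_0$. Let $\mathfrak m$ be the irrelevant ideal and $I_p$ the ideal of a point $p\notin X$.
\begin{enumerate}
\item No $d$-secant line passes through $p$ if and only if $\mathfrak m^{N+d-1}\subseteq I+I_p^{N+1}$.
\item Let $d=2$ and let $X$ be a smooth variety of positive dimension. Then its secant variety $\sigma_2X$ is set-theoretically defined by the maximal minors of the matrix of linear forms $M^N_{1,2}$. If $p\notin\sigma_2X$ and $X$ is $(N+1)$-normal, then so is its projection from $p$.
\end{enumerate}
\end{maincor}

The proof of Theorem \ref{A} applies the Buchsbaum--Rim complex and Bott's theorem on the Grassmannian of $k$-planes through $p$. Complexes of this type have been used in elimination theory since Lazard \cite{Laz}, and Theorem \ref{C} uses a relative form of the determinantal resultant of Bus\'e \cite{Bus}. The use of Bott's theorem on the terms of a Koszul complex is standard; see for instance \cite{DM,AFPRW}.

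Section \ref{sec:prelim} contains the preliminaries. Theorems \ref{A} and \ref{D} are proved in Section \ref{sec:eq}, Theorem \ref{B} in Section \ref{sec:sharp}, and Theorem \ref{C} in Section \ref{sec:degree}. Corollary \ref{E} is deduced in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

We use the following conventions.
\begin{itemize}
\item $S=\Sym V^*=\CC[x_0,\dots,x_r]$.
\item When a point $p$ is fixed, we take $p=(1,0,\dots,0)$. We put $W=V/\CC p$ and $R=\Sym W^*=\CC[x_1,\dots,x_r]$.
\item For a form $F\in S$, we write $\bar F=F(1,x_1,\dots,x_r)\in R$. The $a$-jet of $F$ at $p$ is the part of $\bar F$ of degree at most $a$.
\item $G=\Gr(k,W)$ is the Grassmannian of $k$-planes through $p$. Its tautological subbundle is $\cS$, and $\cO(1)=\det\cS^*$.
\end{itemize}
A $k$-plane $L$ belongs to $\Sigma_{k,d}(X)$ if and only if all $F_j|_L$ are divisible by one nonzero form of degree at least $d$.

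\subsection{Restriction to lines}
The following lemma is the only place where the number $\tau$ is used. For $\tau=1$ it is close to the restriction results of \cite{EGHP}.

\begin{lemma}\label{lem:line}
Let $L$ be a $k$-plane.
\begin{enumerate}
\item If $L\in\Sigma_{k,d}(X)$, then $\dim I_\rho|_\ell\le a$ for every line $\ell\subseteq L$.
\item If $L\notin\Sigma_{k,d}(X)$ and $p\in L\setminus X$, then for a general line $\ell\subseteq L$ through $p$, the space $I_\rho$ maps onto the space $\CC[z]/(z^{a+1})$ of $a$-jets along $\ell$ at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Either $I_\rho|_\ell=0$, or its elements have a common factor of degree at least $d$. So its dimension is at most $\rho-d+1=a$.

(2) Divide the $F_j|_L$ by their greatest common divisor, whose degree $c$ is less than $d$. The quotients vanish simultaneously on a set of codimension at least two in $L$ which does not contain $p$. A general $\ell$ through $p$ misses this set. Hence the greatest common divisor $g$ of the $F_j|_\ell$ has degree $c$, and $g(p)\ne0$. The forms $F_j|_\ell/g$ give an exact sequence
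\[
0\to\mathcal K\to\cO_\ell^{s+1}\to\cO_\ell(m-c)\to0 .
\]
The trivial syzygies span the fiber of $\mathcal K$ at $p$, and hence so do the syzygies of degree at most $\tau$. Thus $\mathcal K(\tau)$ is generated at $p$ by global sections, and all its line bundle summands have nonnegative degree. It follows that $H^1(\mathcal K(\tau-1))=0$, so
\[
I_\rho|_\ell=g\cdot H^0(\cO_\ell(\rho-c)).
\]
Since $\rho-c\ge a$ and $g(p)\neq0$, every $a$-jet is attained.
\end{proof}

\subsection{Schur functors}
For $\lambda=(\lambda_1\ge\dots\ge\lambda_k)\in\mathbb Z^k$, we write $\Sch_\lambda$ for the Schur functor and $|\lambda|=\sum\lambda_i$. We call $\lambda$ a partition if $\lambda_k\ge0$. We use Pieri's rule and the branching rule freely; see \cite{Wey}.

By Pieri's rule, $\Sch_{N^k}V^*$ occurs once in $\Sym^NV^*\otimes\Sch_{N^{k-1}}V^*$. The tensors $l_1^N\otimes(l_2\wedge\dots\wedge l_k)^N$ with independent $l_i$ form one orbit and span the tensor product. So they project to nonzero vectors, which are multiples of $(l_1\wedge\dots\wedge l_k)^N$ by their weight. This gives the product $*$ of the introduction.

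\begin{theorem}[{Bott; see \cite[Corollary 4.1.9]{Wey}}]\label{thm:bott}
Let $q=r-k$.
\begin{enumerate}
\item If $\lambda$ is a partition, then $H^0(G,\Sch_\lambda\cS^*)=\Sch_\lambda W^*$. If it is not and $q\ge1$, then this group is zero.
\item If $H^n(G,\Sch_\lambda\cS)\ne0$ and $n>0$, then $n=jq$ for some $1\le j\le k$ with $\lambda_j\ge q+j$.
\end{enumerate}
\end{theorem}

\section{Set-theoretic equations for arbitrary schemes}\label{sec:eq}

We begin with an effective surjectivity statement on $G$. When $k=1$ and $\cF=\cO$, it is Macaulay's bound for forms without a common zero.

\begin{lemma}\label{lem:surj}
Let $\cE$ and $\cF$ be direct sums of bundles $\Sch_\lambda\cS$, where each $\lambda$ is a partition with $|\lambda|\le\alpha$. Put
\[
b=\sum(\alpha-|\lambda|)\rank\Sch_\lambda\cS ,
\]
the sum being over the summands of $\cF$. Let $\psi:\cE\to\cF$ be any surjection of vector bundles. Then $H^0(\cE(N))\to H^0(\cF(N))$ is surjective for $N\ge(\alpha-1)(r-k)+b$.
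\end{lemma}

\begin{proof}
Put $q=r-k$. If $q=0$, then $G$ is a point, so assume $q\ge1$. Let $f=\rank\cF$. Since $\psi$ is surjective, its Buchsbaum--Rim complex $C_\bullet$ is exact \cite[\S A2.6]{Eis}. Its terms are $C_0=\cF$, $C_1=\cE$ and
\[
C_i=\textstyle\bigwedge^{f+i-1}\cE\otimes\det\cF^*\otimes(\Sym^{i-2}\cF)^*\qquad(i\ge2).
\]
We have $\det\cF=\Sch_\kappa\cS$ with $|\kappa|=\alpha f-b$. So for $i\ge2$, the bundle $C_i$ is a direct sum of bundles $\Sch_\lambda\cS$ with $\lambda\in\mathbb Z^k$ and
\begin{equation}\label{eq:weight}
|\lambda|\le\alpha(i-1)+b .
\end{equation}

We discard the summands for which $\lambda$ is not a partition. Suppose that $\mu$ is a partition and $\Hom(\Sch_\lambda\cS,\Sch_\mu\cS)\ne0$. By Theorem \ref{thm:bott}(1), the $GL_k$-module $\Sch_\lambda\CC^k\otimes(\Sch_\mu\CC^k)^*$ contains $\Sch_\gamma\CC^k$ for a partition $\gamma$. Then $\Sch_\lambda\CC^k$ occurs in $\Sch_\mu\CC^k\otimes\Sch_\gamma\CC^k$, so $\lambda$ is a partition. Hence the summands indexed by non-partitions form a subcomplex of $C_\bullet$. Let $C'_\bullet$ be the quotient complex. It need not be exact, but it still ends with $\psi$.

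We claim that $H^{i-1}(C'_i(N))=0$ for $i\ge2$. Otherwise, Theorem \ref{thm:bott}(2) gives $j\ge1$ and a summand $\Sch_\lambda\cS$ of $C'_i$ with $i-1=jq$ and $\lambda_j-N\ge q+j$. As $\lambda$ is a partition, \eqref{eq:weight} yields
\[
j(N+q+j)\le|\lambda|\le\alpha jq+b .
\]
Thus $N\le(\alpha-1)q+b/j-j<(\alpha-1)q+b$, a contradiction.

Consider the spectral sequence $E_1^{-i,n}=H^n(C'_i(N))$ of hypercohomology. Here $E_2^{0,0}$ is the cokernel of $H^0(\psi(N))$, and the claim gives $E_2^{0,0}=E_\infty^{0,0}$. The latter is the image of $H^0(\cF(N))\to\mathbb H^0(C'_\bullet(N))$. This map factors through $\mathbb H^0(C_\bullet(N))=0$, so the cokernel vanishes.
\end{proof}

Next we describe $\mu_p$ in terms of $G$. Fix $p$, put $t=N+d-1$, and set
\[
P=\bigoplus_{j=0}^NP_j,\qquad
P_j=H^0\big(G,(\Sym^{N-j}\cS)(N)\big)\cong\Sch_{(N^{k-1},j)}W^* .
\]
The ring $R$ acts on $\Sym\cS$ by contraction. This makes $P$ a graded $R$-module of finite length, so power series act on $P$ as well. The multiplication $R_j\otimes P_0\to P_j$ is nonzero and $GL(W)$-equivariant. Since $P_j$ is irreducible, we get
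\begin{equation}\label{eq:gen}
R_jP_0=P_j .
\end{equation}
For $k=1$ we have $P=R/R_{>N}$.

\begin{lemma}\label{lem:P}
The cokernel of $\mu_p$ is isomorphic to $P/\bar I_tP_0$. Here $\bar I_tP_0$ is the linear span of the elements $\bar F\omega$ with $F\in I_t$ and $\omega\in P_0$.
\end{lemma}

\begin{proof}
We have $p^\perp=W^*$, so we identify $\Sch_{N^{k-1}}(p^\perp)$ with $P_0$. By the branching rule, $\Sch_{N^k}V^*=\bigoplus_{j=0}^NP'_j$, where $P'_j\cong\Sch_{(N^{k-1},j)}W^*$ is the part of degree $N-j$ in $x_0$. For $j\le N$, consider the equivariant map
\[
R_j\otimes P_0\to P'_j,\qquad f\otimes\omega\mapsto\big(\partial_p^{d-1}(x_0^{t-j}f)\big)*\omega .
\]
It is a nonzero multiple of $f\otimes\omega\mapsto(x_0^{N-j}f)*\omega$. It is not zero, because
\[
(x_0+x_1)^N*(x_2\wedge\dots\wedge x_k)^N=\big((x_0+x_1)\wedge x_2\wedge\dots\wedge x_k\big)^N
\]
has a nonzero component in every $P'_j$. Pieri's rule is multiplicity free, so a suitable isomorphism $P'_j\cong P_j$ turns this map into the multiplication of $P$. For $j>N$, the space $x_0^{t-j}R_j$ is killed by $\partial_p^{d-1}$, and $R_j$ acts as zero on $P$. Hence $\mu_p$ becomes $F\otimes\omega\mapsto\bar F\omega$.
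\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{lem:P}, we must show that $\bar I_tP_0\ne P$ if and only if $p\in S_{k,d}(X)\cup X$.

If $p\in X$, then $\bar I_tP_0\subseteq P_{\ge1}\ne P$.

Suppose that $p\notin X$ lies on $L\in\Sigma_{k,d}(X)$, and let $U\in G$ correspond to $L$. Let $g$ be a common factor of the $F_j|_L$ of degree at least $d$. Then $g(p)\ne0$, so there is an invertible power series $u$ on $W$ which restricts to $1/\bar g$ on $U$. Let $\varepsilon:P\to\CC$ evaluate the component in $P_N=H^0(\cO(N))$ at $U$. The functional $\omega\mapsto\varepsilon(u\omega)$ is nonzero. For $F\in I_t$ and $\omega\in P_0$, the number $\varepsilon(u\bar F\omega)$ is the pairing of $\omega(U)\in\Sym^NU$ with the part of degree $N$ of $(u\bar F)|_U$. But $(u\bar F)|_U$ is a polynomial of degree at most $t-d=N-1$. So the functional kills $\bar I_tP_0$. Up to here no bound on $N$ has been used.

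Now suppose $p\notin S_{k,d}(X)\cup X$. We may assume $F_0(p)\ne0$. Define
\[
\psi:I_\rho\otimes\Sym^a\cS\to\bigoplus_{i=0}^e\Sym^i\cS
\]
by letting the power series $\bar F/\bar F_0$ act on $\Sym^a\cS$ and keeping the components of degree at most $e$.

We claim that $\psi$ is surjective at every $U\in G$. A functional on its cokernel at $U$ is a polynomial $u$ on $U$ of degree at most $e$ such that $u\cdot(\bar F/\bar F_0)|_U$ has no term of degree $a$, for all $F\in I_\rho$. Restrict to a general line through the origin of $U$. By Lemma \ref{lem:line}(2), the $a$-jet of $\bar F/\bar F_0$ on this line is arbitrary. Since $e<a$, the polynomial $u$ vanishes on the line. Hence $u=0$, which proves the claim.

We apply Lemma \ref{lem:surj} with $\alpha=a$ and
\[
b=\sum_{i=0}^e(a-i)\binom{i+k-1}{k-1}=\tau\binom{e+k}{k}+\binom{e+k}{k+1}.
\]
Note that $N\ge b\ge a$. The lemma says that $\bar F_0^{-1}\bar I_\rho P_{N-a}$ maps onto $P/P_{\le N-e-1}$.

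Finally, $t-m=N-e-1$ and $t-\rho=N-a$, so $I_t$ contains $F_0S_{N-e-1}$ and $I_\rho R_{N-a}$. By \eqref{eq:gen},
\[
\bar F_0^{-1}\bar I_tP_0\ \supseteq\ P_{\le N-e-1}+\bar F_0^{-1}\bar I_\rho P_{N-a}=P .
\]
As $\bar F_0$ acts invertibly, $\bar I_tP_0=P$. The last sentence of the theorem is the case $m=\tau=d$.
\end{proof}

\begin{remark}\label{rem:HK}
Let $m=d$ and $\tau=N=1$, so that $*$ is the wedge product. For $p\notin X$, let $J\subseteq V^*$ be the span of the differentials $dF_j(p)$. Euler's formula gives $J\not\subseteq p^\perp$, and so
\[
\coker\mu_p=\textstyle\bigwedge^k\big(p^\perp/(J\cap p^\perp)\big).
\]
A linear syzygy $\sum_jL_jF_j=0$ contributes the row $\sum_jF_j(p)L_j$ to the matrix $M(p)$ of \cite{HK}. By differentiation, this row equals $-\sum_jL_j(p)\,dF_j(p)$. Under $\mathbf K_d$, the vectors $(L_j(p))_j$ span the space of all relations among the numbers $F_j(p)$. So the rows of $M(p)$ span $J\cap p^\perp$. Therefore $\mu_p$ fails to be surjective exactly when $\rank M(p)\le r-k$, and we recover \cite[Theorem A]{HK}.
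\end{remark}

To treat the points of $X$, we use Wronskians. For $H_0,\dots,H_a\in I_\rho$, the determinant
\[
\det\big((\partial_w^iH_j)(v)\big)_{0\le i,j\le a}
\]
is a form of degree $\nu=\rho(a+1)$ in $(v,w)\in V\oplus V$. Let $\mathcal W$ be the span of these forms. Let $\cT$ be the tautological subbundle on $\Gr(k+1,V)$. Restriction of forms gives a map
\[
\chi:\mathcal W\otimes\Sym^\nu(\cT\oplus\cT)\to\cO .
\]
Let $A$ be the cokernel of $H^0(\chi(N))$, a quotient of $\Sch_{N^{k+1}}V^*$. Then
\begin{equation}\label{eq:linear}
\textstyle\bigwedge^{k+2}V^*\otimes\Sch_{(N-1)^{k+1}}V^*\to A,\qquad
\vartheta\otimes\omega\mapsto(\iota_p\vartheta)\,\omega
\end{equation}
is a matrix of linear forms in $p$, with columns indexed by a basis of $A$.

\begin{proof}[Proof of Theorem \ref{D}]
By Lemma \ref{lem:line}, the zero locus of $\chi$ is $\Sigma_{k,d}(X)$. Fix any $p\in\PP^r$ and regard $G$ as a Schubert variety in $\Gr(k+1,V)$. Then $p\notin S_{k,d}(X)$ if and only if $\chi|_G$ is surjective.

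We have $\cT|_G\cong\cO\oplus\cS$. So Lemma \ref{lem:surj} applies with $\alpha=b=\nu$. Since $\cO_G(N)$ is globally generated, it shows that $\chi|_G$ is surjective if and only if $H^0(\chi|_G(N))$ is.

It remains to see that $H^0(\chi|_G(N))$ has the same cokernel as \eqref{eq:linear} at $p$. As $N\ge\nu$, the source and the target of $\chi(N)$ are sums of bundles $\Sch_\lambda\cT^*$ with $\lambda$ a partition. For these, the restriction
\[
\Sch_\lambda(\CC\oplus W^*)\to H^0\big(G,\Sch_\lambda(\cO\oplus\cS^*)\big)
\]
is surjective, by the branching rule and Theorem \ref{thm:bott}(1). Hence the cokernel of $H^0(\chi|_G(N))$ is the quotient of $A$ by the forms vanishing on $G$. The ideal of a Schubert variety in the Pl\"ucker algebra is generated by linear forms \cite{Ram}. For $G$ these are $\bigwedge^{k+1}p^\perp=\iota_p\bigwedge^{k+2}V^*$, as required.
\end{proof}

\section{Sharpness of the bound}\label{sec:sharp}

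We first set up a family of determinantal schemes, which is used again in the next section. Put $n=r+a$ and $\MM=\End(\CC^{n-1})\oplus\CC^{n-1}$. For $(B,v)\in\MM$, let $K(B,v)$ be the $a\times(n-1)$ matrix with rows $v,Bv,\dots,B^{a-1}v$. Let $\Theta\subseteq\PP(\MM)$ be the scheme defined by its $a$-minors.

\begin{lemma}\label{lem:theta}
The scheme $\Theta$ is irreducible of codimension $r$. At a general point it is smooth and $K$ has rank $a-1$.
\end{lemma}

\begin{proof}
A pair lies on $\Theta$ if and only if $v$ belongs to a $B$-stable subspace of dimension $a-1$. So the cone over $\Theta$ is the image of a vector bundle over a Grassmannian, and it is irreducible. It meets the open set where $v,\dots,B^{a-2}v$ are independent. On this open set the map $K$ is a submersion, because $v$ and the values of $B$ on these vectors can be varied freely. Finally, the scheme of $a\times(n-1)$ matrices of rank less than $a$ has codimension $n-a=r$, and it is smooth at the matrices of rank $a-1$.
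\end{proof}

A linear map $\phi:W\to\MM$ is a pair $(B,v)$ with entries in $R_1$. Up to sign, the $(n-1)$-minors of the matrix $(x_0\mathrm{Id}-B\mid v)$ are $F_0=\det(x_0\mathrm{Id}-B)$ and the entries of the vector $F'=\adj(x_0\mathrm{Id}-B)v$. They satisfy
\begin{equation}\label{eq:krylov}
x_0F'=BF'+F_0v,\qquad \bar F'/\bar F_0=v+Bv+B^2v+\cdots .
\end{equation}
For general $\phi$, this is a general matrix of linear forms up to column operations. By the Hilbert--Burch theorem, its minors then generate a saturated ideal of codimension two with linear syzygies.

\begin{proof}[Proof of Theorem \ref{B}]
We start with the last assertion, whose case $e=0$ is (1). Let $q=r-k$ and $N=(a-1)(q+1)$. Take
\[
I'=x_0^{d-a}\cdot(x_0^a,x_1^a,\dots,x_{q+1}^a),\qquad I=I'_{\ge m}.
\]
The syzygies of $I'$ are generated in total degree $d+a=m+\tau$. The module $I'/I$ lives in degrees less than $m$, so $\operatorname{Tor}_2^S(I'/I,\CC)$ lives in degrees at most $m+1$. Hence the syzygies of $I$ are generated by syzygies with entries of degree at most $\tau$.

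The point $p=(1,0,\dots,0)$ is not on $X$. On a $k$-plane $L$ through $p$, one of $x_1,\dots,x_{q+1}$ is nonzero, and it is not proportional to $x_0$. So the greatest common divisor of $I|_L$ is $x_0^{d-a}$, and $p\notin S_{k,d}(X)$. On the other hand,
\[
\bar I_tP_0\subseteq P_{\le N-1}+\sum_{i=1}^{q+1}x_i^aP .
\]
Every torus weight of $x_i^aP$ has $i$-th coordinate at least $a$. The nonzero weight vector
\[
\prod_{i=1}^{q+1}(x_i\wedge x_{q+2}\wedge\dots\wedge x_r)^{a-1}\in P_N
\]
has $i$-th coordinate $a-1$ for each $i\le q+1$. It is therefore not in $\bar I_tP_0$, and $\mu_p$ is not surjective.

For (2), first let $d=r$, so that $m=n-1$ and $a=e+1$. Let $I=(F_0,F')$ come from a general $\phi$. By Lemma \ref{lem:theta}, the $(r-1)$-plane $\PP(\phi W)$ misses $\Theta$. So
\[
Q=\coker(K:R^m\to E),\qquad E=\bigoplus_{i=1}^aR(i),
\]
has finite length. Let $N\ge a$. The first identity in \eqref{eq:krylov} gives $I_t=F_0S_{N-a}+\sum_jR_{N-a}F'_j$. Dividing by $\bar F_0$ and using the second identity and Lemma \ref{lem:P}, we get
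\[
\coker\mu_p\cong Q_{N-a}.
\]
This is zero for large $N$, so $p\notin S_r(X)\cup X$.

Since $Q$ has codimension $r=m-a+1$, the Buchsbaum--Rim complex of $K$ is its minimal free resolution. The last term is $\det E^*\otimes(\Sym^{r-2}E)^*$, which has a generator of degree $\binom{a+1}{2}+(r-2)a$. Hence $Q$ has a nonzero socle element of degree
\[
\binom{a+1}{2}+(r-2)a-r=N_0-1-a .
\]
As $N_0-1\ge a$, the map $\mu_p$ is not surjective for $N=N_0-1$.

For $d>r$, multiply the ideal of the example with the same $r$ and $e$ by $x_0^{d-r}$. This changes neither the syzygies nor the space $\bar I_{N+d-1}$.
\end{proof}

\begin{remark}
The ideals used for (2), and for (1) with $k\ge2$, are saturated. The ideal used for (1) with $k=1$ is not. It defines the scheme $x_0^{d-\tau}=0$, which is empty if $\tau=d$.
\end{remark}

\section{The degree bound}\label{sec:degree}

We keep $n=r+a$. Let $\Phi$ be the variety of pairs $(p,\ell)$, where $\ell$ is a line through $p$. Let $\cJ$ be the bundle on $\Phi$ of $a$-jets at $p$ of sections of $\cO_\ell(\rho)$. Let $Y$ be the bundle of rank one quotients of $\cJ$. The fibers of $\pi:Y\to\PP^r$ have dimension $n-1$.

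As $a\le\rho$, the space $S_\rho$ of forms of degree $\rho$ generates $\cO_Y(1)$. So the universal zero scheme $Z\subseteq Y\times(S_\rho)^n$ of $n$ sections is a vector bundle over $Y$. Let $\nabla$ be the image of the proper map
\[
\theta:Z\to\PP^r\times(S_\rho)^n .
\]
A point $(p;H_1,\dots,H_n)$ lies on $\nabla$ if and only if the $H_i$ fail to span the $a$-jets at $p$ along some line.

\begin{lemma}\label{lem:res}
The set $\nabla$ is an irreducible hypersurface. Its reduced equation $\Res(p;H_1,\dots,H_n)$ has degree $\delta$ in $p$.
\end{lemma}

\begin{proof}
Choose $\phi_0=(B,v)$ so that $\PP(\phi_0W)$ is a general $(r-1)$-plane through a general point of $\Theta$. Projecting from this point and using Lemma \ref{lem:theta}, we see that the plane meets $\Theta$ in this reduced point only.

On the fiber $\PP(W)$ of $\Phi$ over $p$ we have $\cJ=\bigoplus_{i=0}^a\cO(i)$. Take forms $H_i$ whose $a$-jets at $p$ are, up to a common unit, $1$ and the entries of $\sum_iB^iv$. The cokernel of $\cO^n\to\cJ|_{\PP(W)}$ is then the cokernel sheaf of $K$, which has length one. So the fiber of $\theta$ over $(p;H_1,\dots,H_n)$ is one reduced point. By properness and Nakayama's lemma,
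\begin{equation}\label{eq:imm}
\theta\text{ is a closed immersion over a neighborhood of }(p;H_1,\dots,H_n).
\end{equation}
In particular $Z\to\nabla$ is birational, and $\nabla$ is a hypersurface by a dimension count. Its class is $\pi_*\big(c_1(\cO_Y(1))^n\big)$.

Let $h$ be the hyperplane class of $\PP^r$, and let $\xi$ be the class of the line bundle on $\Phi$ with fibers $T_p^*\ell$. The Chern roots of $\cJ$ are $\rho h+i\xi$ for $0\le i\le a$. The push-forward of $c_1(\cO_Y(1))^n$ to $\Phi$ is the complete symmetric polynomial $\mathsf h_r$ of these roots. In $a+1$ variables we have $\sum_i\partial_i\mathsf h_r=(r+a)\mathsf h_{r-1}$ and $\mathsf h_j(0,1,\dots,a)=\stir{j+a}{a}$. So this push-forward equals
\[
\stir{r+a}{a}\xi^r+\rho(r+a)\stir{r+a-1}{a}h\,\xi^{r-1}\pmod{h^2}.
\]
Under $\Phi\to\PP^r$, the classes $\xi^{r-1}$ and $\xi^r$ push forward to $1$ and $c_1(\Omega_{\PP^r})=-(r+1)h$. The result is $\delta h$.
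\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{lem:line} with $k=1$, we have $p\notin S_d(X)\cup X$ if and only if $I_\rho$ generates $\cO_Y(1)$ on $\pi^{-1}(p)$. Since this fiber has dimension $n-1$, this holds if and only if some $n$ elements of $I_\rho$ have no common zero on it. Therefore the forms $\Res(\,\cdot\,;H_1,\dots,H_n)$ with $H_i\in I_\rho$ cut out $S_d(X)\cup X$.

Now let $\tau=1$ and $d=r$, so that $\rho=m$ and $n=m+1$. Consider the pairs $(p,\mathcal M)$, where $0\ne p\in V$ and $\mathcal M$ is an $m\times(m+1)$ matrix of linear forms. Let $D$ be the subscheme of this space defined by evaluating $\Res$ at $p$ and the $m$-minors of $\mathcal M$. We show that $D$ is a reduced divisor.

Let $T\cong\Hom(W,\MM)$ be the slice where $p=(1,0,\dots,0)$ and $\mathcal M=(x_0\mathrm{Id}-B\mid v)$. Let $\widehat\Theta\subseteq\MM$ be the cone over $\Theta$, and consider the scheme
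\[
\widetilde D=\{(\phi,[y])\in T\times\PP(W)\mid\phi(y)\in\widehat\Theta\}.
\]
It is locally a product of $\widehat\Theta$ with a smooth variety, and it is irreducible of dimension $\dim T-1$. By \eqref{eq:krylov}, its image in $T$ is the set $D\cap T$. Also by \eqref{eq:krylov}, the pull-back of $Z$ to $T$ is the projectivization of $\coker K$. This is isomorphic to $\widetilde D$ wherever $K$ has corank at most one. Hence \eqref{eq:imm} shows that $D\cap T\cong\widetilde D$ as schemes near $\phi_0$. So the irreducible divisor $D\cap T$ is smooth at $\phi_0$, and therefore reduced.

The group $GL(V)\times GL_m\times GL_{m+1}$ preserves $D$. The slice $T$ is a fiber of the equivariant map $(p,\mathcal M)\mapsto(p,\mathcal M(p))$, and the group is transitive on the values with $\rank\mathcal M(p)=m$. Thus $D$ is a reduced divisor on the open set where $\rank\mathcal M(p)=m$. The complement of this open set has codimension two, so $D$ is reduced.

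In characteristic zero, it follows that for general $\mathcal M$ we obtain a nonzero squarefree form of degree $\delta$ in $p$. Its zero set is $S_r(X)\cup X$, because the $n$ minors span $I_m$.
\end{proof}

\begin{example}
Let $r=d=3$ and $\tau=1$. For $m=3$ and $m=4$, the determinantal curves have degree and genus $(c,g)=(6,3)$ and $(10,11)$. Theorem \ref{C} gives $\delta=8$ and $\delta=80$. Both values agree with the classical formula $\frac13(c-1)(c-2)(c-3)-g(c-2)$ for the degree of the trisecant surface. Only the first curve satisfies $\mathbf K_3$.
\end{example}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{E}]
Put $t=N+d-1$. The map $\partial_p^{d-1}:S_t\to S_N$ is surjective with kernel $(I_p^{N+1})_t$. For $k=1$ we therefore have
\[
\coker\mu_p\cong\big(S/(I+I_p^{N+1})\big)_t ,
\]
and (1) follows from Theorem \ref{A}.

In (2), the variety $\sigma_2X$ is the union of the secant and tangent lines, so it equals $S_{1,2}(X)\cup X$. The entries of $M^N_{1,2}$ have degree $d-1=1$, and Theorem \ref{A} gives the first claim. If $p\notin\sigma_2X$, then (1) gives $S_{N+1}=I_{N+1}+R_{N+1}$. Hence $R_{N+1}$ and $S_{N+1}$ have the same image in $H^0(\cO_X(N+1))$. Since the projection from $p$ is an embedding of $X$, the second claim follows.
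\end{proof}

\begin{example}
Let $X\subseteq\PP^r$ be any smooth variety of positive dimension defined by quadrics. Then $p\in\sigma_2X$ if and only if $\partial_p:I_{r+2}\to S_{r+1}$ is not surjective. This includes complete intersections of quadrics, which have no linear syzygies at all.
\end{example}

\end{document}
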